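\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bh}{\widehat\beta}
\newcommand{\bmin}{b_{\min}}

\title{Adapting to unknown support overlap in polynomial time:\\
A Slepian--Wolf region for simultaneous support recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $r$ sparse linear regressions in $p$ dimensions, with independent standard Gaussian designs and supports that overlap in an arbitrary, unknown way. Negahban and Wainwright showed that block regularization can help or hurt depending on the overlap, and asked for an efficient method that adapts to it fully. We give such a method. For a set $A$ of tasks, let $H(A)$ be an explicit description length for the supports in $A$ given all other supports. Under side conditions on the smallest coefficient and the smallest sample size, a stagewise greedy procedure recovers every signed support once the sample sizes satisfy $\sum_{i\in A}n_i\ge(2+\eps)H(A)$ for all $A$. This Slepian--Wolf condition applies to any number of tasks and does not involve the coefficient magnitudes. For a fixed number of tasks we prove that the region is exact, for every overlap pattern, in the low-degree model of computation: outside it there are magnitudes for which all polynomial estimators of degree up to $n^{1-o(1)}$ fail. The converse comes from a phase transition that we locate for each individual coefficient matrix. For two tasks with $s$ coefficients of equal size and overlap fraction $\alpha$, the transition occurs at $\max\{1,2-2\alpha\}\,s\log(p/s)$ samples per task. The best previously proved constant was $2-\alpha$, with $\log p$ in place of $\log(p/s)$.
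\end{abstract}

\section{Introduction}

A sparse regression with $s$ active features out of $p$ can be solved efficiently from about $s\log p$ observations. The logarithm pays for locating each feature. Related regressions, such as those arising from several sensors or patient groups, often have features in common, and one hopes to pay for a common feature only once. The difficulty is that the analyst rarely knows which tasks share which features.

For one task with standard Gaussian design, the Lasso selects the correct model at sample size $2s\log(p-s)$~\cite{Wai}, and noiseless $\ell_1$ minimization succeeds at $2s\log(p/s)$~\cite{DT}. Negahban and Wainwright~\cite{NW} studied two tasks whose supports overlap in a fraction $\alpha$ of their entries. They proved that $\ell_1/\ell_\infty$ regularization has threshold $(4-3\alpha)s\log(p-(2-\alpha)s)$ when the shared coefficients have matching magnitudes, and that mismatched magnitudes raise it. Pooling the tasks in this way is therefore harmful for $\alpha<2/3$. They closed by asking for an efficient method that is fully adaptive to the overlap.

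The closest answer so far is the ``dirty model'' of Jalali, Ravikumar and Sanghavi~\cite{JRS}. It lowers the constant $4-3\alpha$ to $2-\alpha$ for two tasks with nearly matching magnitudes. For general $r$, its guarantee requires order $sr(r+\log p)$ samples per task. The greedy method of Jalali and Sanghavi~\cite{JS} is proved to work with order $s\log(rp)$ samples, and its gain from sharing is left as a conjecture. Thresholds for $\ell_1/\ell_2$ regularization~\cite{OWJ,WLX} concern the union of the supports and depend on the coefficient values. Description-length rates are known for a single regression with two levels of sparsity~\cite{CZZ}, but those results do not cover tasks that each have their own small sample. An analogy with Slepian--Wolf coding~\cite{SlW} was developed in distributed compressed sensing~\cite{Baron,Duarte}, where Hall-type conditions count the dimensions needed for noiseless identifiability.

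To our knowledge, two questions have remained open:
\begin{enumerate}
\item[(a)] Can one efficient procedure exploit whatever sharing is present, for any number of tasks and any magnitudes?
\item[(b)] For a given overlap pattern, how many samples does efficient recovery require?
\end{enumerate}
Theorem~\ref{thm:main} answers (a). To illustrate it, suppose that $p\ge rs$ and that each active feature is used by $d$ of the tasks. The leading term of our sample size per task is then at most
\[
2s\Big\{\frac1d\log\frac{p}{rs}+\log\frac rd\Big\}.
\]
For $d=1$ this is the single-task value $2s\log(p/s)$. For $d=r$, the cost of locating a feature is divided by $r$. The procedure is told neither $d$ nor $s$.

Theorem~\ref{thm:phase} and Corollary~\ref{cor:region} answer (b) for fixed $r$, with lower bounds in the low-degree model. Up to a factor $1+o(1)$, recovery for all magnitudes is possible exactly when every set of tasks has, in total, $2\log(p/n)$ observations for each feature that no outside task uses.

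Our procedure combines known ingredients. The selection rule is a variant of the multiple inclusion criterion of Dhillon, Foster and Ungar~\cite{DFU}. It is applied in parallel rounds, as in~\cite{StOMP,JB}, and is followed by a hold-out correction, as in~\cite{NT}. The main obstacle in the analysis is that a task may have far fewer than $s\log(p/s)$ observations, so its design need not have a restricted isometry property. We show instead that the set of falsely selected features has small R\'enyi entropy. This argument extends the device of comparing a greedy method with an oracle run~\cite{TG,FR}.

For the converse we use the low-degree estimation framework~\cite{SchW} and the duality method of Sohn and Wein~\cite{SohnW}. Earlier evidence of hardness concerns one task, through the overlap gap property~\cite{GZ} or low-degree detection~\cite{FP}. We reveal side information until a negatively spiked covariance model remains; the link between that model and regression is known~\cite{BB}. We then build a dual certificate by exploring a cluster with two copies of the signal. Exploration-based certificates were also used for the spiked Wigner model in~\cite{FJSW}.

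Section~\ref{sec:setup} describes the problem and the procedure, and Section~\ref{sec:results} states the results. Sections~\ref{sec:tools}--\ref{sec:pf2} prove the theorems, with supporting arguments in the appendices.

\paragraph{Notational conventions.} Tasks are indexed by $i\in[r]$ and features by $j\in[p]$. A set as a subscript restricts a vector to those coordinates, or a matrix to those columns. Unmarked norms are Euclidean or spectral, and logarithms are natural. Throughout, $\eps\in(0,1]$ and $p\ge2$.

\section{Problem set-up}\label{sec:setup}

\subsection{Multi-task regression and the description length of supports}

We observe
\[
y^i=X^i\beta^i+w^i,\qquad i\in[r],
\]
where $X^i\in\R^{n_i\times p}$ has i.i.d.\ $N(0,1)$ entries, $w^i\sim N(0,\sigma^2I)$ with $\sigma>0$, and all designs and noise vectors are independent. Let $B\in\R^{p\times r}$ have columns $\beta^i$. Write $S_i$ for the support of $\beta^i$, and put $s=\max_i|S_i|$ and $U=\bigcup_iS_i$. Let $G_j=\{i:j\in S_i\}$ and $d_j=|G_j|$. Set
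\[
n=\min_in_i,\qquad n(A)=\sum_{i\in A}n_i,\qquad n_+=n([r]).
\]
Let $\bmin$ be the smallest non-zero $|B_{ji}|$. Let $R\ge e$ satisfy $\sigma^2+\|\beta^i\|^2\le R^2\sigma^2$ for all $i$.

Define
\[
L=\max\Big\{0,\log\frac p{rn}\Big\},\qquad c(0)=0,\qquad c(d)=L+\sum_{a=1}^d\log\frac ra\quad(1\le d\le r).
\]
The function $c$ is non-decreasing and concave, and $c(d)\le L+d\log(er/d)$. It is roughly the number of nats needed to name an active feature and the $d$ tasks that use it. For $A\subseteq[r]$, the description length of the supports in $A$ given the others is
\[
H(A)=\sum_{j=1}^p\big\{c(d_j)-c(|G_j\setminus A|)\big\}.
\]
Let $k(A)=\#\{j\in U:G_j\subseteq A\}$ count the features private to $A$. Then
\begin{equation}\label{eq:Hk}
Lk(A)\le H(A)\le Lk(A)+s|A|\log r.
\end{equation}

\subsection{A stagewise procedure}

The inputs are $\eps$, $\sigma$ and a number of rounds $N$. Put
\[
\theta=\eps/100,\qquad\lambda=2/(1-\theta)^2,\qquad\kappa=2\log N,\qquad\ell=\log(prN).
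\]
For each task, set aside $n_i'=\lceil\theta n_i\rceil$ observations $(\widetilde X^i,\widetilde y^i)$. In the procedure and its analysis, $(X^i,y^i,w^i)$ refers to the other $m_i=n_i-n_i'$ observations. Initially every task is \emph{open} and has working set $W_i=\emptyset$. Repeat the following steps $N$ times.
\begin{enumerate}
\item[(A)] \emph{Fit.} For each task, let $\bh^i$ be the minimum-norm least squares fit supported on $W_i$. Let $u^i$ be its residual scaled to unit length, or a fixed unit vector if the residual is zero.
\item[(B)] \emph{Check.} For each open task, let $e^i=\widetilde y^i-\widetilde X^i\bh^i$. If $\|e^i\|^2\le4\sigma^2n_i'/\theta$, form $\bh^i+(\widetilde X^i)^Te^i/n_i'$ and set to zero all entries of magnitude at most $h_i=C_0\sigma\sqrt{8\ell/(\theta n_i')}$. Output the signs of this vector, add its support to $W_i$, and declare the task \emph{closed}.
\item[(C)] \emph{Select.} For each feature $j$, let $a_j=\#\{i:j\in W_i\}$ and $z_{ij}=\langle X^i_j,u^i\rangle$. Choose $E\subseteq\{i:j\notin W_i\}$ to maximize
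\begin{equation}\label{eq:select}
\sum_{i\in E}z_{ij}^2-\lambda\big\{c(a_j+|E|)-c(a_j)+\kappa|E|\big\},
\end{equation}
and add $j$ to $W_i$ for every $i\in E$.
\end{enumerate}
Here $C_0$ is the universal constant in Appendix~\ref{app:dev}. Ties in (C) are broken by size and then lexicographically. The penalty depends only on $|E|$, so the maximizer is found by sorting. Each round thus costs $r$ least squares fits and $p$ sorts, plus matrix--vector products.

\subsection{Low-degree estimators}

An \emph{estimator of degree $D$} is a vector $(f_1,\dots,f_p)$ of polynomials of degree at most $D$ in the entries of $X^1,\dots,X^r$. Their coefficients may be arbitrary measurable functions of $y^1,\dots,y^r$. This class contains all polynomials of degree $D$ in the data.

To define its \emph{risk}, permute the rows of $B$ uniformly at random before generating the data, and take
\[
\E\sum_{j=1}^p\big(f_j-\ind\{\text{row $j$ of the permuted matrix is non-zero}\}\big)^2.
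\]
The estimator may depend on $B$, but not on the permutation. The zero estimator has risk $|U|$.

\section{Main results and their consequences}\label{sec:results}

\subsection{Sufficient conditions for any number of tasks}

\begin{theorem}[Slepian--Wolf region]\label{thm:main}
There is a constant $C$, depending only on $\eps$, with the following property. Suppose that
\begin{equation}\label{eq:side}
N\ge C\log^2(Rn_+/n),\qquad n\ge C(s\log N+\ell),\qquad\bmin^2\ge C\sigma^2\ell/n,
\end{equation}
and that
\begin{equation}\label{eq:SW}
\sum_{i\in A}n_i\ge(2+\eps)H(A)\qquad\text{for every }A\subseteq[r].
\end{equation}
Then, with probability at least $1-1/p$, the procedure outputs the signed supports of all $r$ tasks correctly.
\end{theorem}

Condition~\eqref{eq:SW} has the form of the Slepian--Wolf rate region, with each observation worth half a nat. When $R$ and $n_+/n$ are polynomial in $pr$, one may take $\log N=O(\log\log(pr))$. The condition on $\bmin$ is then the usual one for detecting a single coefficient.

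Concavity gives $c(d)-c(d-a)\le ac(d)/d$ for $0\le a\le d$. Hence $H(A)\le\sum_{i\in A}\sum_{j\in S_i}c(d_j)/d_j$, and we obtain a condition that can be checked one task at a time.

\begin{corollary}[Tasks split the cost of a feature]\label{cor:share}
Under~\eqref{eq:side}, it suffices that $n_i\ge(2+\eps)\sum_{j\in S_i}c(d_j)/d_j$ for every $i$.
\end{corollary}

We have $c(d)/d\le L/d+\log(er/d)$, which quantifies the gain from sharing. If $p\ge rn$, we also have $c(d)/d\le c(1)=\log(p/n)$. So this requirement never exceeds the single-task value $(2+\eps)|S_i|\log(p/n)$, whatever the other tasks look like.

The next bound holds for all estimators, efficient or not.

\begin{proposition}\label{prop:fano}
Let $n_i\equiv n$, let $d$ divide $r$, and let $p/s\ge r/d$ be an integer. Consider the matrices with entries in $\{0,b\}$ that have $s$ non-zeros in each column and $d$ in each non-zero row. If an estimator recovers each such matrix with probability at least $1/2$, then
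\[
n\log\Big(1+\frac{sb^2}{\sigma^2}\Big)\ge s\Big\{\frac1d\log\frac{pd}{rs}+\log\frac r{ed}\Big\}-2.
\]
\end{proposition}

Corollary~\ref{cor:share} covers this class with $n_1=(2+\eps)s\{d^{-1}\log(p/(rs))+\log(er/d)\}$ samples, provided that $p\ge rs$ and $n_1$ satisfies~\eqref{eq:side}. At the smallest $b$ allowed there, $sb^2/\sigma^2=O(\ell)$. Every estimator then needs $\Omega(n_1/\log\ell)$ samples. In this regime our sample size is statistically optimal up to a factor $O(\log\log(pr))$, however large $r$ is.

\subsection{A phase transition for a fixed number of tasks}\label{sec:fixed}

In the rest of this section, $p\to\infty$, while $r$ and two constants $a_0>0$ and $C_1\ge1$ are fixed. We assume that
\begin{equation}\label{eq:regime}
p^{a_0}\le n\le p^{1-a_0},\qquad n_i\le C_1n,\qquad s\log\log p=o(n),\qquad R\le p^{C_1},
\end{equation}
and we take $N=\lceil\log^3p\rceil$. Thus $L=\log(p/n)-\log r$ is of order $\log p$. For non-empty $T\subseteq U$, define
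\[
\Gamma(T)=\max_{j\in T}\ \sum_{i=1}^r\frac{n_iB_{ji}^2}{\sigma^2+\|\beta^i_T\|^2}.
\]
This is the evidence for the most visible feature of $T$, when the features outside $T$ have been found and those in $T$ act as noise.

\begin{theorem}[Phase transition]\label{thm:phase}
Assume~\eqref{eq:regime}.
\begin{enumerate}
\item[(a)] \underline{Success.} Suppose that $\Gamma(T)\ge(2+\eps)L$ for every non-empty $T\subseteq U$, and that $\bmin^2\ge C(\eps)\sigma^2(\log p)/n$. Then the procedure recovers all signed supports with probability tending to one.
\item[(b)] \underline{Failure.} Suppose that $\Gamma(T)\le(2-\eps)L$ for some non-empty $T\subseteq U$, and that $R=p^{o(1)}$. Then every estimator of degree $D\le c_0n/(R^4\log^2p)$ has risk at least $(1-o(1))|T|$. The constant $c_0>0$ depends only on $\eps$, $r$ and $C_1$.
\end{enumerate}
\end{theorem}

In (b), the risk is as large as if the estimator gave up on all of $T$, and the degree bound is $n^{1-o(1)}$. For one task, a related dependence of the threshold on the magnitudes is known for message passing~\cite{Tak}.

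\subsection{Some consequences}

Taking the worst case over magnitudes leaves a condition on the supports alone. By~\eqref{eq:Hk}, it agrees with~\eqref{eq:SW} to first order.

\begin{corollary}[The region is exact]\label{cor:region}
Assume~\eqref{eq:regime}, and let the supports $S_1,\dots,S_r$ be arbitrary.
\begin{enumerate}
\item[(a)] Suppose that $n(A)\ge(2+\eps)Lk(A)$ for all $A$. Then the procedure, run with $\eps/2$, succeeds with probability tending to one for every $B$ with these supports and $\bmin^2\ge C(\eps)\sigma^2(\log p)/n$.
\item[(b)] Suppose that $n(A)\le(2-\eps)Lk(A)$ for some non-empty $A$. For every constant $C$ there is a matrix $B$ with these supports, $\bmin^2\ge C\sigma^2(\log p)/n$ and $R^2=O(\log p)$, for which every estimator of degree $o(n/\log^4p)$ has risk at least $(1-o(1))n/(2L)$.
\end{enumerate}
\end{corollary}

With equal sample sizes, the threshold is $2L\max_{A\neq\emptyset}k(A)/|A|$. It is set by the group of tasks with the most private features per task. We now return to the ensemble of~\cite{NW}. Below, a threshold is meant in the sense of the two preceding results: the procedure succeeds above it, and low-degree estimators fail below it.

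\begin{corollary}[Two tasks]\label{cor:two}
Let $r=2$ and $n_1=n_2=n\asymp s\log p$, with $p^{a_0}\le s\le p^{1-2a_0}$. Let both supports have size $s$, and let them share $\alpha s$ features.
\begin{enumerate}
\item[(a)] For worst-case magnitudes, the threshold is $n\sim(2-\alpha)s\log(p/s)$.
\item[(b)] If all non-zero entries are $\pm b$, with $sb^2/\sigma^2\to\infty$ and $sb^2/\sigma^2=p^{o(1)}$, the threshold is $n\sim\max\{1,2-2\alpha\}\,s\log(p/s)$.
\end{enumerate}
\end{corollary}

In case (b) the constant is strictly below $2-\alpha$ for all $0<\alpha<1$. Sharing half of the support already gives the full factor of two over separate estimation.

\section{Proofs}\label{sec:tools}

Both success statements rest on three lemmas. The \emph{ideal run} is the procedure with one change: when task $i$ is closed, its true support $S_i$ is added to $W_i$.

\begin{lemma}\label{lem:hold}
Suppose that $n\ge C\ell$ and $\bmin^2\ge C\sigma^2\ell/n$, with $C=C(\eps)$. With probability at least $1-1/(2p)$, the actual and ideal runs coincide, every output is correct, and every task left open by step (B) satisfies $\sigma^2+\|\bh^i-\beta^i\|^2>2\sigma^2/\theta$.
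\end{lemma}

\begin{lemma}\label{lem:iso}
Let $\eta\in(0,1/2]$. Suppose that $N\ge C$ and $n\ge C(s+\log(pr))$, with $C=C(\eps,\eta)$. Let $W_i^*$ be the final working set of the ideal run, and let $Y_i=[X^i_{S_i\cup W_i^*},\,w^i/\sigma]$. With probability at least $1-1/(2p)$, we have $\|Y_i^TY_i/m_i-I\|\le\eta$ for all $i$.
\end{lemma}

Lemma~\ref{lem:iso} is the central step, and is proved in Appendix~\ref{app:iso}. At step (A) of a given round, put
\[
T_i=S_i\setminus W_i,\qquad\tau_i^2=\sigma^2+\|\beta^i_{T_i}\|^2.
\]

\begin{lemma}\label{lem:score}
On the event of Lemma~\ref{lem:iso}, in every round of the ideal run and for every task,
\[
\sigma^2+\|\bh^i-\beta^i\|^2\le2\tau_i^2,\qquad
\big\|(z_{ij})_{j\in T_i}-\sqrt{m_i}\,\beta^i_{T_i}/\tau_i\big\|\le3\eta\sqrt{m_i}.
\]
\end{lemma}

Lemmas~\ref{lem:hold} and~\ref{lem:score} are proved in Appendix~\ref{app:easy}. On the events above, it remains to show that every task is eventually closed.

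Fix a round, and let $A$ be the set of tasks that are open after step (B). The lemmas give
\begin{equation}\label{eq:open}
S_i\subseteq W_i\quad(i\notin A),\qquad\sigma^2\le\theta\tau_i^2\quad(i\in A).
\end{equation}
For $i\in A$, let $T_i'\subseteq T_i$ be the true features still missing after step (C). Let $x_i=\|\beta^i_{T_i\setminus T_i'}\|^2/\tau_i^2$. We track the potential
\[
\Phi=\sum_{i=1}^rn_i\log\big(1+\|\beta^i_{S_i\setminus W_i}\|^2/\sigma^2\big),
\]
which never increases. After step (B), if $A\neq\emptyset$, then $n\le\Phi\le2n(A)\log R$. Step (C) lowers $\Phi$ by $-\sum_{i\in A}n_i\log(1-x_i)\ge\sum_{i\in A}n_ix_i$. We also use $m_i\ge(1-2\theta)n_i$.

\section{Proof of Theorem~\ref{thm:main}}

Take $\eta=\theta/6$, and consider a round with $A\ne\emptyset$. We bound the scores of the features that remain missing from above and from below.

Let $M_j=\{i\in A:j\in T_i'\}$, and let $a_j'$ be the number of working sets containing $j$ after step (C). By~\eqref{eq:open}, $a_j'\ge d_j-|M_j|\ge|G_j\setminus A|$. Adding $M_j$ to the chosen set $E$ cannot increase~\eqref{eq:select}. Since $c$ is concave and non-decreasing,
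\[
\sum_{i\in M_j}z_{ij}^2\le\lambda\big\{c(a_j'+|M_j|)-c(a_j')+\kappa|M_j|\big\}
\le\lambda\big\{c(d_j)-c(|G_j\setminus A|)+\kappa|M_j|\big\}.
\]
Condition~\eqref{eq:side} gives $\lambda\kappa s\le\theta n$. Summing over $j$ and using~\eqref{eq:SW},
\[
\sum_{i\in A}\sum_{j\in T_i'}z_{ij}^2\le\lambda H(A)+\lambda\kappa s|A|\le\Big(\frac{\lambda}{2+\eps}+\theta\Big)n(A).
\]

On the other hand, \eqref{eq:open} gives $\|\beta^i_{T_i'}\|^2/\tau_i^2\ge1-\theta-x_i$. By Lemma~\ref{lem:score},
\[
\sum_{j\in T_i'}z_{ij}^2\ge m_i\big(\|\beta^i_{T_i'}\|^2/\tau_i^2-6\eta\big)\ge n_i(1-4\theta-x_i).
\]
Now $\lambda/(2+\eps)\le(1+3\theta)(1-\eps/3)\le1+3\theta-\eps/3$. Comparing the two bounds,
\[
\sum_{i\in A}n_ix_i\ge(\eps/3-8\theta)\,n(A)\ge2\theta\,n(A).
\]
Hence each such round multiplies $\Phi$ by at most $1-\theta/\log R$. A task that is still open after step (B) of round $N$ would force
\[
n\le2n_+(\log R)\exp\{-\theta(N-1)/\log R\}.
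\]
This contradicts the first condition in~\eqref{eq:side}.\qed

\section{Proof of Theorem~\ref{thm:phase}}\label{sec:pf2}

\subsection{Proof of Theorem~\ref{thm:phase}(a)}

Let $\eta$ be a small constant depending on $\theta$, $r$ and $C_1$. The three lemmas apply for large $p$. We claim that in every round with $A\ne\emptyset$, some $i\in A$ has $x_i\ge\theta$. Then $\Phi$ drops by at least $\theta n$ per round. Since $\Phi=O(n\log p)$ initially, all tasks are closed within $N$ rounds.

Suppose instead that $x_i<\theta$ for all $i\in A$. Let $P$ be the set of features in $U$ that lie in no working set after step (C). By~\eqref{eq:open}, $G_j\subseteq A$ for $j\in P$. Optimality in~\eqref{eq:select} gives
\[
\sum_{i\in G_j}z_{ij}^2\le\lambda L+o(L)\quad(j\in P),\qquad
z_{ij}^2\le\lambda(\log r+\kappa)\quad(j\in T_i'\setminus P).
\]
Since $s\kappa=o(n)$, the second bound and Lemma~\ref{lem:score} show that $\|\beta^i_{T_i'\setminus P}\|^2\le\theta\tau_i^2$ for $i\in A$.

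For $j\in P$, let $\zeta_j=(\sqrt{m_i}B_{ji}/\tau_i)_{i\in G_j}$ and $\Delta_j=\|(z_{ij})_{i\in G_j}-\zeta_j\|$. By Lemma~\ref{lem:score}, $\sum_{j\in P}\Delta_j^2\le9\eta^2rC_1n$. Let $P'=\{j\in P:\Delta_j\le\theta\sqrt L\}$. For $j\in P\setminus P'$ we have $\|\zeta_j\|\le2\sqrt L+\Delta_j\le3\Delta_j/\theta$. Thus, for small $\eta$,
\[
\sum_{j\in P\setminus P'}\|\zeta_j\|^2\le81\eta^2rC_1n/\theta^2\le\theta n/2,
\]
and so $\|\beta^i_{P\setminus P'}\|^2\le\theta\tau_i^2$ for $i\in A$.

The noise and the three sets $T_i\setminus T_i'$, $T_i'\setminus P$ and $P\setminus P'$ each account for at most $\theta\tau_i^2$. Therefore $\|\beta^i_{P'}\|^2\ge(1-4\theta)\tau_i^2$ for all $i\in A$. In particular $P'\ne\emptyset$, and
\[
\Gamma(P')\le\frac{\max_{j\in P'}\|\zeta_j\|^2}{(1-2\theta)(1-4\theta)}
\le\frac{(\sqrt\lambda+\theta+o(1))^2L}{(1-2\theta)(1-4\theta)}\le2(1+12\theta)L<(2+\eps)L.
\]
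This contradicts the hypothesis.\qed

\subsection{Proof of Theorem~\ref{thm:phase}(b)}

We reduce to the following lemma, which is proved in Appendix~\ref{app:cluster}.

\begin{lemma}\label{lem:cluster}
Let $\mathcal C_1,\dots,\mathcal C_k$ be disjoint sets of sizes $q_1,\dots,q_k\ge1$, and let $J_b$ be independent and uniform on $\mathcal C_b$. Given $J=(J_b)$, let $Z$ have $\bar n$ independent rows, with columns indexed by $\bigcup_b\mathcal C_b$. Row $\rho$ is $N(0,I-v_\rho v_\rho^T)$, where $v_\rho$ has the entry $v_{\rho b}$ in position $J_b$ and zeros elsewhere. The weights are deterministic, with $\sum_bv_{\rho b}^2\le1-\delta$ and $v_{\rho b}^2\le\nu$. Put
\[
\Lambda=\sum_b1/q_b,\qquad\xi=144e\,\nu^2\bar n/\delta^2.
\]
Suppose that $D\le\bar n$, $\xi D\le1/2$ and $\xi\Lambda\le1/(4e)$. Then, for every $b$, every $j\in\mathcal C_b$ and every polynomial $f$ of degree at most $D$,
\[
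\big(\E[f(Z)\ind\{J_b=j\}]\big)^2\le4q_b^{-2}\,\E f(Z)^2.
\]
\end{lemma}

We give the estimator side information in stages, and allow its coefficients to depend on all of it. Index the rows of $B$ in $T$ by $b\in[k]$, where $k=|T|\le|U|\le n$. Put
\[
V_i=\sigma^2+\|\beta^i_T\|^2,\qquad v_{bi}=B_{bi}/\sqrt{V_i},\qquad\delta=\min\{R^{-2},\eps/8\}.
\]
Then $\sum_bv_{bi}^2\le1-\delta$ for each $i$, and $\sum_in_iv_{bi}^2\le(2-\eps)L$ for each $b$.

\subsubsection{Conditioning on the responses}

Reveal the positions of the rows in $U\setminus T$ and the corresponding design columns. Subtract their contributions from the responses, which we continue to call $y^i$.

The positions $J_1,\dots,J_k$ of the remaining non-zero rows can be generated in two stages. First choose $k$ disjoint random blocks of unrevealed features, each of size $M=\lfloor(p-|U|+k)/k\rfloor\ge e^L/2$. Then choose each $J_b$ uniformly in block $b$. Reveal the blocks, all columns outside them, and the responses. Since $y^i\sim N(0,V_iI)$ for every value of $J$, the positions remain independent and uniform.

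Let $v^i$ have the entry $v_{bi}$ in position $J_b$. Apply to the rows of $X^i$ an orthogonal map, determined by $y^i$, that sends $y^i$ to a positive multiple of the first coordinate vector. Given $J$ and the responses, the rotated rows on the blocks are independent Gaussians with covariance $I-v^i(v^i)^T$. The first row, denoted $z^i$, has mean $\|y^i\|v^i/\sqrt{V_i}$. The others have mean zero, and we collect them over all tasks in a matrix $Z$.

\subsubsection{Hiding the true features among decoys}

Write $z_j=(z^i_j)_{i\in[r]}$. On an enlarged probability space, we can represent the true columns as
\[
z_{J_b}=g_b+\sqrt\delta\,\chi_b.
\]
Here the $\chi_b$ are independent standard Gaussian vectors. The vectors $(g_{bi})_{b\in[k]}$ are Gaussian and independent across tasks, with means $\mu_{bi}=\|y^i\|v_{bi}/\sqrt{V_i}$ and covariances $(1-\delta)I-(v_{bi}v_{b'i})_{b,b'}\succeq0$. The law of $g$ does not depend on $J$.

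Every other $z_j$ is $N(0,I_r)$. Maximizing the ratio of the densities shows that
\[
N(0,I_r)\ge\pi_b\,N(g_b,\delta I_r),\qquad\pi_b=\delta^{r/2}\exp\Big\{-\frac{\|g_b\|^2}{2(1-\delta)}\Big\}.
\]
So, given $g$, we may generate each null $z_j$ in block $b$ independently as follows. With probability $\pi_b$, mark $j$ and draw $z_j$ from $N(g_b,\delta I_r)$. Otherwise draw it from the remaining part of the mixture. Mark $J_b$ as well, and let $\mathcal C_b$ be the marked set in block $b$.

Reveal $g$, all the $z^i$, the sets $\mathcal C_b$, and the unmarked columns of $Z$. All marked values in a block have the same law, so the likelihood of this information is the same for each $J\in\prod_b\mathcal C_b$. Conditionally on everything revealed, $J$ and the marked columns of $Z$ therefore follow the model of Lemma~\ref{lem:cluster}. The parameters are $\bar n=n_+-r$ and $\nu=2L/n$. Each $f_j$ is now a polynomial of degree at most $D$ in those columns.

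\subsubsection{Counting the decoys}

Outside an event of probability $e^{-\Omega(n)}$, we have $\|y^i\|^2\le(1+\eps/8)n_iV_i$ for all $i$. Then $\|\mu_b\|^2\le(2-3\eps/4)L$. Outside a further event of probability $e^{-\Omega(L)}$, we have $\|g_b-\mu_b\|\le\eps\sqrt L/20$, and hence $\|g_b\|^2\le(2-\eps/2)L$. As $\delta\le\eps/8$, this implies
\[
M\pi_b\ge\tfrac12\delta^{r/2}e^{\eps L/8}.
\]
Given $g$, the variable $q_b-1$ is binomial with parameters $M-1$ and $\pi_b$, so $\E[1/q_b\mid g]\le1/(M\pi_b)$. Since $1/\delta=p^{o(1)}$, we obtain $\E[1/q_b]\le e^{-2c_1L}$ for a constant $c_1>0$, uniformly in $b$. By Markov's inequality, $\Lambda\le ke^{-c_1L}$ with probability $1-o(1)$.

We have $\xi=O(R^4L^2/n)$. Thus $\xi\Lambda\to0$ on this event, and $\xi D\le1/2$ if $c_0$ is small. Lemma~\ref{lem:cluster} and minimization over the scale of $f_j$ give, conditionally,
\[
\E\big(f_j-\ind\{J_b=j\}\big)^2\ge q_b^{-1}-4q_b^{-2}\qquad(j\in\mathcal C_b).
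\]
Summing over $j$ and $b$, the conditional risk is at least $k-4\Lambda=(1-o(1))k$. Taking expectations completes the proof.\qed

\section{Discussion}

A single efficient procedure adapts to arbitrary support overlap among any number of tasks, and its sample complexity is governed by conditional description lengths. For a fixed number of tasks, low-degree estimators cannot improve on it. This holds both for each overlap pattern and, when $R=p^{o(1)}$, for each coefficient matrix.

The results have limits. The sharp converse concerns a restricted model of computation. That model is a standard proxy for efficient algorithms, but it mispredicts some problems~\cite{JV}, and we do not show that our procedure itself belongs to it. The procedure needs $\sigma$, and the constants in~\eqref{eq:side} are not optimized. All results use independent standard Gaussian designs.

For growing $r$, we prove optimality only over the class in Proposition~\ref{prop:fano}, and only up to an iterated logarithm. The term $\log(r/d)$ is the price of not knowing which tasks share a feature. Whether efficient methods must pay it with the constant $2$ remains open.

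\appendix

\section{Proofs of Lemmas~\ref{lem:hold} and~\ref{lem:score}}\label{app:easy}

\paragraph{Lemma~\ref{lem:hold}.}
Fix $i$, and consider the variant of the ideal run in which task $i$ is never closed. This variant does not use the hold-out data of task $i$. Its fits agree with those of the ideal run up to and including the round in which that run closes task $i$.

For any one of these fits, put $\rho^2=\sigma^2+\|\bh^i-\beta^i\|^2$. Conditionally on the fit, the entries of $e^i$ are i.i.d.\ $N(0,\rho^2)$. The products $\widetilde X^i_{aj}e^i_a$ are i.i.d.\ over $a$, with mean $\beta^i_j-\bh^i_j$. By Appendix~\ref{app:dev} and a union bound over tasks, rounds and features, with probability at least $1-4prNe^{-5\ell}\ge1-1/(2p)$ all these fits satisfy
\[
\frac{\rho^2}2\le\frac{\|e^i\|^2}{n_i'}\le2\rho^2,\qquad
\Big\|\bh^i+\frac{(\widetilde X^i)^Te^i}{n_i'}-\beta^i\Big\|_\infty\le C_0\rho\sqrt{\ell/n_i'}.
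\]
If the test in (B) is passed, then $\rho^2\le8\sigma^2/\theta$, so the error is at most $h_i$. Since $\bmin>2h_i$, thresholding gives the correct signs. By induction on the rounds, the actual and ideal runs coincide. If the test is failed, then $\rho^2>2\sigma^2/\theta$.\qed

\paragraph{Lemma~\ref{lem:score}.}
We omit the task index. Let $Y=[X_T,w/\sigma]/\sqrt m$ and $v=(\beta_T,\sigma)$. Then $\|v\|=\tau$ and $y=X_W\beta_W+\sqrt m\,Yv$. It follows that
\[
\|\bh_W-\beta_W\|=\|(X_W^TX_W)^{-1}X_W^T\sqrt m\,Yv\|\le\eta\tau/(1-\eta)\le\tau,
\]
which gives the first claim.

Let $\Pi$ project onto the orthogonal complement of the columns of $X_W$, and put $Q=Y^T\Pi Y$. This is a Schur complement of a matrix with spectrum in $[1-\eta,1+\eta]$, so $\|Q-I\|\le\eta$. The scores on $T$ are the first $|T|$ coordinates of $\sqrt m\,Qv/(v^TQv)^{1/2}$. Finally,
\[
\Big\|\frac{Qv}{(v^TQv)^{1/2}}-\frac v\tau\Big\|\le\frac{\eta}{\sqrt{1-\eta}}+\frac1{\sqrt{1-\eta}}-1\le3\eta.
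\]
This gives the second claim.\qed

\section{Proof of Lemma~\ref{lem:iso}}\label{app:iso}

Fix a task $i$, and let $\widehat F=W_i^*\setminus S_i$. Put $x=\theta^{-1/2}/N$, and assume $x\le1/16$. We prove the entropy bound
\begin{equation}\label{eq:renyi}
\sum_{F\subseteq[p]\setminus S_i}e^{|F|}\,\Prob[\widehat F=F]^{1-\theta}\le e^{100xn}.
\end{equation}

\paragraph{Scores of false inclusions.}
For a feature $j$, let $I_j\subseteq[r]\setminus G_j$ be the set of tasks to which $j$ is falsely added during the ideal run, and let $f_j=|I_j|$. For $i'\in I_j$, let $z_{i'j}$ denote the score in the round of addition. We claim that
\begin{align}
\sum_{i'\in I_j}z_{i'j}^2&\ge\lambda\{c(d_j+f_j)-c(d_j)+\kappa f_j\},\label{eq:all}\\
z_{i'j}^2&\ge\lambda\Big\{\log\frac r{d_j+f_j}+\kappa\Big\}\qquad(i'\in I_j).\label{eq:one}
\end{align}
Consider a round in which $j$ is falsely added to $f'$ tasks, bringing its number of false inclusions to $f''$. After this round, $j$ lies in $a\le d_j+f''$ working sets. Removing those $f'$ tasks from $E$ cannot increase~\eqref{eq:select}. So their squared scores sum to at least
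\[
\lambda\{c(a)-c(a-f')+\kappa f'\}\ge\lambda\{c(d_j+f'')-c(d_j+f''-f')+\kappa f'\},
\]
by concavity. Summing over rounds gives~\eqref{eq:all}. Removing a single task gives~\eqref{eq:one}.

\paragraph{Witnesses.}
A \emph{witness} for a feature $j\notin S_i$ consists of a set $I\subseteq[r]\setminus G_j$ containing $i$, a round for each member of $I$, and a level $\omega$. It has one of two types:
\begin{enumerate}
\item[(i)] $d_j\ge1$, $I=\{i\}$ and $\omega=\log(r/(2d_j))+\kappa$;
\item[(ii)] $|I|>d_j$ and $\omega=c(d_j+|I|)-c(d_j)+\kappa|I|$.
\end{enumerate}
The witness \emph{occurs} if $j$ is added to each task of $I$ in the specified round, and the squares of those scores sum to at least $\lambda\omega$. Every $j\in\widehat F$ has a witness that occurs. This follows from~\eqref{eq:one} if $f_j\le d_j$, and from~\eqref{eq:all} otherwise.

Fix witnesses $(I^{(j)},\omega_j)$, with their rounds, for the features $j$ in a set $F$. Call the pairs $(i',j)$ with $i'\in I^{(j)}$ \emph{scheduled}. Define a \emph{forced run} by restricting the maximization in step (C) of the ideal run, so that each scheduled pair is added exactly in its specified round.

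The scheduled scores contribute a constant to each restricted maximization. Scheduled columns do not enter any response, because they lie outside the supports. Hence the vectors $u^{i'}$ in round $t$ of the forced run do not depend on the columns scheduled for round $t$ or later. Conditioning round by round shows that the scheduled scores of the forced run are i.i.d.\ $N(0,1)$.

If all the witnesses occur, the ideal and forced runs coincide, by induction on the rounds. The probability that they all occur is therefore at most
\[
\prod_{j\in F}\Prob\big[\chi^2_{|I^{(j)}|}\ge\lambda\omega_j\big]\le\prod_{j\in F}\theta^{-|I^{(j)}|/2}e^{-\omega_j/(1-\theta)}.
\]
Here we used $\E e^{(1-\theta)\chi_f^2/2}=\theta^{-f/2}$ and $\lambda=2/(1-\theta)^2$.

\paragraph{Summing over witnesses.}
Let $\psi_j$ be the sum of $\theta^{-|I|/2}e^{-\omega}$ over all witnesses for $j$. Since $t\mapsto t^{1-\theta}$ is subadditive, $\Prob[\widehat F=F]^{1-\theta}\le\prod_{j\in F}\psi_j$.

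Each member of $I$ has $N$ possible rounds, and $N\theta^{-1/2}e^{-\kappa}=x$. So type (i) contributes $2xd_j/r$ to $\psi_j$. With $d=d_j$, type (ii) contributes at most
\[
e^{-L\ind\{d=0\}}\sum_{f>d}\frac{r^{f-1}}{(f-1)!}\,\frac{(d+f)!}{d!\,r^f}\,x^f
\le\frac{e^{-L\ind\{d=0\}}}r\sum_{f\ge1}(8x)^f\le\frac{16x\,e^{-L\ind\{d=0\}}}r.
\]
We used $f\binom{d+f}f\le8^f$ for $f>d$. Now $\sum_jd_j\le rs\le rn$ and $pe^{-L}\le rn$, so $\sum_j\psi_j\le34xn$. The left side of~\eqref{eq:renyi} is at most $\prod_j(1+e\psi_j)\le e^{100xn}$, as claimed.

\paragraph{Conclusion.}
Let $\gamma=(\eta/12)^2$. Choose $C$ so that $s+1\le\gamma n$ and $100x\le\theta\gamma/2$. By~\eqref{eq:renyi}, $\Prob[|\widehat F|>\gamma n]\le e^{-\gamma n/2}$.

For a fixed $F$ with $|F|\le\gamma n$, the matrix $[X^i_{S_i\cup F},w^i/\sigma]$ is standard Gaussian with at most $4\gamma m_i$ columns. By Appendix~\ref{app:dev}, its singular values lie in $\sqrt{m_i}(1\pm4\sqrt\gamma)$, except with probability $2e^{-\gamma n}$. This implies the required bound on its Gram matrix. Using $\min\{a,b\}\le a^{1-\theta}b^\theta$, the failure probability for task $i$ is at most
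\[
e^{-\gamma n/2}+\sum_F\Prob[\widehat F=F]^{1-\theta}(2e^{-\gamma n})^\theta\le3e^{-\theta\gamma n/2}.
\]
A union bound over the tasks finishes the proof.\qed

\section{Proof of Lemma~\ref{lem:cluster}}\label{app:cluster}

We may take $b=1$. Put $x(J)=\ind\{J_1=j\}$.

\subsection{Duality}

Let $t=(t_{\rho j'})$ be formal variables indexed like $Z$. The conditional moment generating function of $Z$ is $\exp\{\|t\|^2/2+\Psi(J)\}$, where
\[
\Psi(J)=\sum_{a,b\in[k]}h_{ab}(J_a,J_b),\qquad h_{ab}(j',j'')=-\frac12\sum_\rho v_{\rho a}v_{\rho b}\,t_{\rho j'}t_{\rho j''}.
\]
For a polynomial $P=\sum_\alpha P_\alpha t^\alpha$, define $\|P\|_\delta^2=\sum_\alpha\alpha!\,\delta^{-|\alpha|}P_\alpha^2$. Suppose that a power series $P(J)$, with coefficients depending on $J$, satisfies
\begin{equation}\label{eq:cert}
\E[x(J)e^{\Psi(J)}]=\E[P(J)e^{\Psi(J)}].
\end{equation}
Multiply by $e^{\|t\|^2/2}$, replace $t$ by the gradient $\partial$, apply both sides to $f$, and evaluate at the origin. This gives $\E[xf(Z)]=\E[(P_{\le D}(\partial)f)(Z)]$, where $P_{\le D}$ is the truncation to degree $D$.

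Given $J$, we can write $Z=Z_0+\sqrt\delta\,Z_1$, with $Z_1$ standard Gaussian and independent of $Z_0$. The Hermite expansion in $Z_1$ gives $\E_{Z_1}f^2=\sum_\alpha\delta^{|\alpha|}(\E_{Z_1}\partial^\alpha f)^2/\alpha!$. By Cauchy--Schwarz,
\[
(\E[xf])^2\le\E\|P_{\le D}(J)\|_\delta^2\cdot\E f^2.
\]
It suffices to solve~\eqref{eq:cert} with $\|P_{\le D}(J)\|_\delta^2\le4/q_1^2$ for every $J$.

\subsection{Construction of the certificate}

Let $J^*$ be an independent copy of $J$. For $A\subseteq[k]$, let $J^A$ agree with $J^*$ on $A$ and with $J$ elsewhere. A \emph{layering} of $A$ is an ordered partition $\mathbf A=(A_0,\dots,A_m)$ of $A$ into non-empty sets, with $A_0=\{1\}$.

For $l\le m$, split the effect of resampling layer $l$ as
\[
\Psi(J^{A_l})-\Psi(J)=K_l+\sum_{b\notin A_0\cup\dots\cup A_l}\Delta_l(b,J_b),
\]
where
\[
\Delta_l(b,j')=2\sum_{a\in A_l}\{h_{ab}(J_a^*,j')-h_{ab}(J_a,j')\}.
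\]
The term $K_l$ collects the changes in the $h_{aa'}$ with $a,a'\in A_0\cup\dots\cup A_l$ and at least one index in $A_l$. Define
\[
\Theta(\mathbf A)=\prod_{l=0}^{m-1}\Big[e^{K_l}\prod_{b\in A_{l+1}}\big(e^{\Delta_l(b,J_b^*)}-1\big)\Big],\qquad
\mathcal R(\mathbf A)=\E\big[x(J^*)\Theta(\mathbf A)e^{\Psi(J^{A_m})}\big].
\]
For the layering with the single layer $\{1\}$, $\mathcal R$ equals the left side of~\eqref{eq:cert}. In general, expand
\[
e^{\Psi(J^{A_m})}=e^{\Psi(J)}e^{K_m}\sum_{A'\subseteq[k]\setminus A}\ \prod_{b\in A'}\big(e^{\Delta_m(b,J_b)}-1\big).
\]
In a term with $A'\ne\emptyset$, exchange $J_b$ and $J_b^*$ for all $b\in A'$. This preserves the joint law. It leaves $x(J^*)$, $\Theta(\mathbf A)$ and $K_m$ unchanged, since they involve only indices in $A$. It turns $\Psi(J)$ into $\Psi(J^{A'})$ and $\Delta_m(b,J_b)$ into $\Delta_m(b,J_b^*)$. Hence
\[
\mathcal R(\mathbf A)=\E\big[x(J^*)\Theta(\mathbf A)e^{K_m}e^{\Psi(J)}\big]+\sum_{A'\neq\emptyset}\mathcal R(\mathbf A,A').
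\]
This recursion terminates, because the layers are disjoint. Therefore~\eqref{eq:cert} holds with
\[
P=\sum_{A\ni1}P_A,\qquad P_A=\E_{J^*}[x(J^*)Q_A],\qquad Q_A=\sum_{\text{layerings $\mathbf A$ of $A$}}\Theta(\mathbf A)e^{K_m}.
\]

The monomials of $Q_A$ use only the columns $J_b$ and $J_b^*$ with $b\in A$. Each monomial uses column $J_b^*$ for every $b\in A\setminus\{1\}$, because of the factor $e^{\Delta_l(b,J_b^*)}-1$. In particular, the series $P_A$ for different $A$ have no monomials in common.

\subsection{Norm of the certificate}

Write $P\ll P'$ if $|P_\alpha|\le P'_\alpha$ for all $\alpha$. Fix $A$, and let $u=|A|-1$. Put
\[
\Omega_{ab}=\frac12\sum_\rho|v_{\rho a}v_{\rho b}|\,(t_{\rho J_a}+t_{\rho J_a^*})(t_{\rho J_b}+t_{\rho J_b^*}),\qquad\Omega=\sum_{a,b\in A}\Omega_{ab}.
\]
For any layering, $\sum_lK_l\ll\Omega$, since each ordered pair occurs in exactly one $K_l$. Also $\Delta_l(b,J_b^*)\ll2\sum_{a\in A_l}\Omega_{ab}$, and these majorants sum over $l$ and $b\in A_{l+1}$ to at most $\Omega$. Using $e^y-1\ll ye^y$, we get
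\[
\Theta(\mathbf A)e^{K_m}\ll e^{2\Omega}\prod_{l<m}\ \prod_{b\in A_{l+1}}\ \sum_{a\in A_l}2\Omega_{ab}.
\]
Expanding the product chooses a parent for each $b\ne1$. A layering with such a choice is the same as a tree on $A$ rooted at $1$. Each tree is a distinct set of $u$ unordered pairs, so $Q_A\ll e^{2\Omega}\Omega^u/u!$. Thus the part $Q_{A,d}$ of degree $2d$ vanishes for $d<u$, and otherwise
\[
Q_{A,d}\ll3^d\Omega^d/d!.
\]
There are no terms of odd degree.

The form $\Omega$ is half the sum of the squares of $\bar n$ linear forms in disjoint variables. Each has a coefficient vector of squared norm at most $4\nu(u+1)$. The norm $\|\cdot\|_\delta$ is monotone under $\ll$ and invariant under rotations of $t$. For $\delta=1$, the part of degree $2d$ of $\exp(\frac12\sum_{\rho\le\bar n}t_\rho^2)$ has squared norm
\[
\binom{\bar n/2+d-1}{d}\le\frac{\bar n^d}{d!}\qquad(2d\le\bar n).
\]
Since $(u+1)^d/d!\le(d+1)^d/d!\le e^d$ for $u\le d$, it follows that
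\[
\|Q_{A,d}\|_\delta^2\le\frac1{d!}\Big(\frac{144\nu^2\bar n(u+1)^2}{\delta^2}\Big)^d\le\{\xi(u+1)\}^d.
\]

We next use the averaging over $J^*$. Let $P_{A,d}$ be the part of $P_A$ of degree $2d$. Let $J^*$ and $J^{**}$ be independent copies of $J$, both conditioned to have first coordinate $j$. Then
\[
\|P_{A,d}\|_\delta^2=q_1^{-2}\,\E_{J^*,J^{**}}\big\langle Q_{A,d}(J,J^*),Q_{A,d}(J,J^{**})\big\rangle_\delta.
\]
The two polynomials share a monomial only if $J_b^*\in\{J_b,J_b^{**}\}$ for every $b\in A\setminus\{1\}$. This has probability at most $\prod_{b\in A\setminus\{1\}}2/q_b$. The sum of these products over all $A$ of size $u+1$ is at most $(2\Lambda)^u/u!$.

Finally, use orthogonality across $A$ and $d$, the bound $(u+1)^u/u!\le e^u$, and the fact that $u+1\le D$ whenever $u<d\le D/2$. We obtain
\[
q_1^2\|P_{\le D}\|_\delta^2\le\sum_{0\le u\le d\le D/2}\frac{(2\Lambda)^u}{u!}\{\xi(u+1)\}^d
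\le\sum_{0\le u\le d}(2e\xi\Lambda)^u(\xi D)^{d-u}\le4.
\]
This proves the lemma.\qed

\section{Proofs of Proposition~\ref{prop:fano} and Corollaries~\ref{cor:region} and~\ref{cor:two}}

\paragraph{Proposition~\ref{prop:fano}.}
Let $m=r/d$, and split the features into $s$ groups of size $p/s$. In each group, choose $m$ features and distribute the $r$ tasks equally among them. The number of choices per group is
\[
\binom{p/s}m\frac{r!}{(d!)^m}\ge\Big(\frac p{sm}\Big)^m\Big(\frac me\Big)^r.
\]
Let $B$ be uniform on the resulting family $\mathcal B$. Given the designs, the mutual information between $B$ and the responses is at most $\frac{rn}2\log(1+sb^2/\sigma^2)$. By Fano's inequality it is at least $\frac12\log|\mathcal B|-\log2$. Multiplying by $2/r$ gives the claim.\qed

\paragraph{Corollary~\ref{cor:region}.}
Part (a) follows from Theorem~\ref{thm:main}, the bound~\eqref{eq:Hk}, and $s=o(n)$.

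For (b), write $G(T)=\bigcup_{j\in T}G_j$. Choose a non-empty $T\subseteq U$ that minimizes $\lambda_0=n(G(T))/|T|$. The features private to $A$ show that $\lambda_0\le(2-\eps)L$, so $|T|\ge n/(2L)$. Every $T'\subseteq T$ satisfies $\lambda_0|T'|\le n(G(T'))$, with equality for $T'=T$. By the max-flow min-cut theorem, there are $a_{ji}\ge0$, supported on the pairs with $j\in T$ and $i\in G_j$, such that
\[
\sum_ia_{ji}=\lambda_0\quad(j\in T),\qquad\sum_ja_{ji}=n_i\quad(i\in G(T)).
\]
On the prescribed supports, set
\[
B_{ji}^2=K\sigma^2a_{ji}/n_i+C\sigma^2(\log p)/n.
\]
Then $\|\beta^i_T\|^2\ge K\sigma^2$ for $i\in G(T)$, and we may take $R^2=O(\log p)$. For a large constant $K$,
\[
\Gamma(T)\le\lambda_0+rC_1C(\log p)/K\le(2-\eps/2)L.
\]
Now apply Theorem~\ref{thm:phase}(b).\qed

\paragraph{Corollary~\ref{cor:two}.}
Here $L\sim\log(p/s)$. Part (a) follows from
\[
\max_Ak(A)/|A|=\max\{1-\alpha,\,1-\alpha/2\}\,s=(1-\alpha/2)s.
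\]
For (b), if $T$ contains a shared feature, then $\Gamma(T)\ge2n/(s+\sigma^2/b^2)$, with equality for $T=U$. Otherwise $\Gamma(T)\ge n/((1-\alpha)s+\sigma^2/b^2)$, with equality when $T$ consists of the private features of one task. Since $\sigma^2/b^2=o(s)$,
\[
\min_T\Gamma(T)\sim\frac{2n}{s\max\{1,2-2\alpha\}}.
\]
Theorem~\ref{thm:phase} gives the result.\qed

\section{Some large deviation bounds}\label{app:dev}

We use two standard facts. First, the singular values of an $m\times q$ standard Gaussian matrix with $q\le m$ lie within $\sqrt q+t\sqrt m$ of $\sqrt m$, with probability at least $1-2e^{-mt^2/2}$~\cite{DS}.

Second, let $(g_a,g_a')$ for $a\le m$ be i.i.d.\ centered jointly Gaussian pairs with unit variances. Bernstein's inequality~\cite{Ver} gives a universal constant $C_0$ such that, for $1\le\ell\le m$,
\[
\Prob\Big[\Big|\frac1m\sum_ag_ag_a'-\E g_1g_1'\Big|>C_0\sqrt{\ell/m}\Big]\le2e^{-5\ell}.
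\]

\end{document}
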